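# Phase boundary of a rotating 2D holographic superconductor at arbitrary angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AdS₃ Maxwell-scalar system at the Breitenlohner-Freedman bound is studied in the probe limit of a rotating BTZ black hole, with no expansion in the angular momentum $J$. We derive an exact sum rule with non-negative terms and use it to control the nonlinear equations. Rotation is shown never to raise the critical temperature. For a purely electric boundary source $\mu$, a small angular velocity $\Omega$ lowers it by an amount proportional to $\Omega^{2/3}$, and the condensate ends with a jump. At low temperature we obtain the condensate in closed form, from the static to the near-extremal black hole, and prove that the critical angular momentum is asymptotic to $(\mu^2/16)\ln(\mu/2\pi T)$.

## 1 Introduction

A superconductor can be destroyed by heating it or by driving too large a current through it. At weak coupling both limits follow from BCS theory [1]. At strong coupling one of the few available tools is holography, where the condensate is represented by charged scalar hair on an AdS black hole [2], [3]. The bulk equations are nonlinear, and most information on them comes from numerics or from approximations without error bounds.

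The 2D model, dual to a BTZ black hole, was solved numerically by Ren [4], who found the static critical temperature $T_0\approx0.136\,\mu$. Nurmagambetov [5] treated it analytically by the matching method of [6] and included rotation, following Sonner [7]. He obtained $T_0\approx0.057\,\mu$ and, at small $J$, a critical temperature that could lie below or slightly above the static one. Sturm-Liouville estimates have since improved the static value (see e.g. [8]). Chaturvedi and Sengupta [9] revised the rotating calculation and reported a critical angular momentum. They also worked at small $J$ and dropped the angular component of the gauge field.

Several other results are close to ours. Zeng [10], following [11], studied a supercurrent on static BTZ numerically, for a massless scalar. He found two branches, a discontinuous transition and the Ginzburg-Landau exponent $3/2$. Siopsis, Therrien and Musiri [12] used Bessel profiles for the gauge field at low temperature, and found that at the Breitenlohner-Freedman (BF) bound the static condensate grows as a power of $|\ln T|$. On the rigorous side, Zheng [13] constructed hairy black holes near their onset, and Yu [14] proved uniqueness of nodeless probe solutions without superflow. We know of no result for the rotating 2D model at large $J$ with a source that does not co-rotate with the horizon.

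We have two aims. The first is to obtain statements valid for all temperatures and angular velocities. One of them is that a scalar profile can exist only if

$$T<T_0\sqrt{1-\Omega^2}.\tag{1}$$

The second is to solve the model at both ends of its phase boundary. The main result concerns $T\ll\mu$. To leading logarithmic order the critical angular momentum, and the condensate at $J$ comparable to it, are

$$J_*=\frac{\mu^2}{16}\ln\frac{\mu}{2\pi T},\qquad \langle\mathcal O\rangle^2\simeq J_*\left(1\pm\sqrt{1-J/J_*}\right).\tag{2}$$

Result 3 gives the error terms and extends the upper branch down to $J=0$.

Sections 2 and 3 set up the equations. Section 4 contains the sum rule and the existence proof, Section 5 the explicit solutions, and Section 6 a summary. We set $L=8G=1$. The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Integrals without limits run over $0<z<1$.

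## 2 2D holographic superconductor in the probe limit

We take the action of [4], [5],

$$S=-\int d^3x\sqrt{-g}\left(\tfrac14F_{mn}F^{mn}+|(\partial-iA)\Psi|^2+m^2|\Psi|^2\right),\qquad m^2=-1,$$

in the background

$$ds^2=\frac1{z^2}\left(-f\,d\hat t^2+d\hat x^2+\frac{dz^2}{f}\right),\qquad f=1-z^2.\tag{3}$$

Put $\Psi=z\,u(z)$, $A=\phi(z)\,d\hat t+\xi(z)\,d\hat x$ and $\chi=\phi/\sqrt f$. The field equations become

$$(zfu')'=-zqu,\qquad q=\chi^2-\xi^2-1,\tag{4}$$

$$(z\phi')'=\frac{2zu^2\phi}{f},\qquad (zf\xi')'=2zu^2\xi.\tag{5}$$

All fields are regular at the horizon $z=1$, where $\phi(1)=0$. At the boundary the $z\ln z$ term of $\Psi$ is set to zero, and the coefficients of the logarithms in $A$ are the sources [4]:

$$u\to\varepsilon,\qquad -z\phi'\to a,\qquad -z\xi'\to b\qquad(z\to0).\tag{6}$$

By changing the signs of $\phi$ and $\xi$ we may assume $a,b\ge0$. We write $\sigma^2=a^2-b^2$ and call a solution with $u>0$ a *condensate*.

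For $u=0$ one has $\chi=a\chi_0$ with $\chi_0=-\ln z/\sqrt f$, and $\xi$ is constant. The static onset is at $a=a_c$, where

$$a_c^2=\min_w\frac{\int z(fw'^2+w^2)\,dz}{\int z\chi_0^2w^2\,dz},\qquad T_0=\frac{\mu}{2\pi a_c}.\tag{7}$$

The operator $\mathcal L=-z^{-1}\partial_zzf\partial_z+1$ has a Green function built from ${}_2F_1(\frac12,\frac12;1;z^2)$ and ${}_2F_1(\frac12,\frac12;1;1-z^2)$, so its singularities are only logarithmic. The minimum in (7) is therefore attained at a positive continuous function $u_c$, which we normalize by $u_c(0)=1$. The choice $w=1$ gives $a_c^2\le2/\zeta(3)$, or $T_0>0.123\,\mu$. This is consistent with [4] and excludes the matching estimate.

## 3 Rotation in comoving coordinates

The rotating BTZ black hole [15] is

$$ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\varphi-\frac{J}{2r^2}dt\Big)^2,\qquad N^2=\frac{(r^2-r_+^2)(r^2-r_-^2)}{r^2}.$$

We take $J\ge0$. With $h^2=r_+^2-r_-^2$,

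$$J=2r_+r_-,\qquad \Omega=\frac{r_-}{r_+},\qquad T=\frac{h^2}{2\pi r_+}.$$

The standard change of coordinates

$$\hat t=r_+t-r_-\varphi,\qquad \hat x=r_+\varphi-r_-t,\qquad z^2=\frac{h^2}{r^2-r_-^2}$$

brings the metric exactly to the form (3).

A phase $e^{i(\alpha\varphi-\omega t)}$ in $\Psi$ can be absorbed into the constant parts of $A_t$ and $A_\varphi$, which the boundary conditions leave free. The winding number thus drops out, and (4)-(6) describe the rotating problem with no approximation.

Let $A_t\simeq\mu\ln r$ and $A_\varphi\simeq\iota\ln r$ at infinity, with $\mu>0$. Following [4], [5] we call $\mu$ the chemical potential. In the dictionary of [10], [16], $\mu$ and $\iota$ are the charge density and the current. In either case

$$a=\frac{r_+\mu+r_-\iota}{h^2},\qquad b=\frac{r_-\mu+r_+\iota}{h^2},\qquad \sigma^2=\frac{\mu^2-\iota^2}{h^2},\qquad \langle\mathcal O\rangle=h\varepsilon.\tag{8}$$

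The co-rotating choice $\iota=-\Omega\mu$ gives $b=0$, which is a boost of the static problem. The exact counterpart of the ansatz $A\approx A_t\,dt$ of [5], [9] is $\iota=0$. Then

$$a=\frac{\mu}{2\pi T},\qquad b=\Omega a,\qquad r_+=\frac{\mu a}{\sigma^2},\qquad J=2\Omega r_+^2,\qquad \langle\mathcal O\rangle=\frac{\mu\varepsilon}{\sigma}.\tag{9}$$

At fixed $\mu$ and $T$, the angular momentum is an increasing function of $\Omega$. We use (9) from now on. The derivations involve only $a$ and $b$, so (8) carries them over to any $\iota$.

For $b\ne0$ the system has no solution with $u=0$. A rotating condensate must therefore carry a current relative to the horizon, and $\xi$ cannot be neglected.

## 4 Probe limit at arbitrary angular momentum

### 4.1 Radial profiles

Let $u$ be continuous and not identically zero. In terms of $\phi/f$ and $\chi$, the first equation of (5) reads

$$\big(zf^2(\phi/f)'\big)'=zf(4+2u^2)\frac\phi f,\qquad (zf\chi')'=z\Big(1+\frac1f+2u^2\Big)\chi.\tag{10}$$

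Integration from the horizon turns the equations for $\phi/f$ and $\xi$ into Volterra equations with positive kernels. Their regular solutions are thus unique up to a factor, have one sign, and grow at most as $|\ln z|$. The same integration, started from either end, shows that a bounded solution of (4) vanishing at that end is zero.

Write $\phi=a\phi_1$, $\chi=a\chi_1$ and $\xi=b\xi_1$, and put

$$p=\phi_1/f,\qquad E=-z\phi_1'.$$

By (5) and (10), the functions $\phi_1,\chi_1,\xi_1,p,E$ are positive for $z<1$ and decreasing. Since $E(0)=1$, we have $\chi_1\le\chi_0$.

The Wronskian $zf(\chi_1\xi_1'-\xi_1\chi_1')$ vanishes at $z=1$ and has derivative $-z(1+1/f)\chi_1\xi_1<0$. Hence $\xi_1/\chi_1$ increases from its boundary value 1, and

$$\chi^2-\xi^2\le\sigma^2\chi_1^2.\tag{11}$$

Multiplying (4) by $u$ and integrating gives

$$\int z(fu'^2+u^2)\,dz\le\sigma^2\int z\chi_1^2u^2\,dz.$$

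So $\sigma^2>0$. As $\chi_1<\chi_0$ when $u\not\equiv0$, comparison with (7) yields

$$\sigma>a_c.\tag{12}$$

This holds for solutions with nodes as well. For $\iota=0$ it is (1), and for general $\iota$ it reads $T<T_0\sqrt{(1-\Omega^2)(1-\iota^2/\mu^2)}$.

Now consider a condensate. The function $\chi^2-\xi^2=\chi_1^2(a^2-b^2\xi_1^2/\chi_1^2)$ decreases wherever it is positive. Thus $q$ changes sign once, from plus to minus. The flux $\Pi=-zfu'$ obeys $\Pi'=zqu$ and vanishes at both ends, so it is positive in between. Therefore $u$ decreases, and $\varepsilon=\max u$. From (11) and $\chi_1\le\chi_0$,

$$\Pi(z)\le\varepsilon\sigma^2\int_0^zy\chi_1^2\,dy,\qquad \varepsilon-u(z)\le C\varepsilon\sigma^2z^2\ln^2z\quad(z\le\tfrac12).\tag{13}$$

### 4.2 Sum rule at the BF bound

We use the multiplier method of Pohozaev [17]. Equations (4) and (5) imply

$$\begin{aligned}
(z^2\phi'^2-2z^2u^2\chi^2)'&=-2\chi^2(z^2u^2)'-4z^3u^2\phi^2/f^2,\\
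(z^2f\xi'^2-2z^2u^2\xi^2)'&=-2\xi^2(z^2u^2)'+2z^3\xi'^2,\\
(2z^2u^2-4zfuu'-2z^2fu'^2)'&=2(\chi^2-\xi^2)(z^2u^2)'-4zu'^2 .
\end{aligned}$$

Subtract the second line from the sum of the other two. The terms with $(z^2u^2)'$ on the right cancel, and integration gives the sum rule

$$\sigma^2=a^2S_\phi+b^2S_\xi+S_u,\tag{14}$$

where

$$\begin{aligned}
S_\phi&=E(1)^2+4\int z^3u^2p^2\,dz,\\
S_\xi&=2u(1)^2\xi_1(1)^2+2\int z^3\xi_1'^2\,dz=2\int(z^4u^2)'\xi_1^2\,dz,\\
S_u&=2u(1)^2+4\int zu'^2\,dz.
\end{aligned}\tag{15}$$

The second form of $S_\xi$ follows on writing $2z^3\xi_1'^2=(z^2/f)'(zf\xi_1')^2$ and integrating by parts twice.

Every term in (14) is non-negative. This matters near extremality, where $\sigma^2$ is a small difference of two large numbers. We draw three consequences for condensates.

*Upper bound on $\varepsilon$.* From $S_u\le\sigma^2$ and the Cauchy-Schwarz inequality,

$$u(1)\le\sigma,\qquad u(y)-u(z)\le\frac\sigma2\sqrt{\ln(z/y)}\quad(y<z).\tag{16}$$

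At $z=c(2+\sigma)^{-2}$ with small $c$, (13) gives $\varepsilon\le2u(z)$. Hence

$$\varepsilon\le C\sigma\sqrt{\ln(2+\sigma)}.\tag{17}$$

*Lower bound on $\varepsilon$.* Put $y_0=\frac12(1+\varepsilon^2)^{-1/2}$. If $\phi_1(y_0)\le1$, then $\phi_1\le1+\ln(y_0/z)$ on $(0,y_0)$. Integrating $E'=-2zu^2p$ gives $1-E(y_0)\le2\varepsilon^2y_0^2\le\frac12$, and so $\phi_1(y_0/2)\ge\frac12\ln2$. Whether or not $\phi_1(y_0)\le1$, we get

$$\phi_1\ge\tfrac13\quad\text{on }(0,y_0/2].\tag{18}$$

Let $P=\max z\phi_1\ge y_0/6$ be attained at $z=\ell$. There $E(\ell)=\phi_1(\ell)$. Since $up$ decreases, $\sqrt{S_\phi}\ge\ell u(\ell)P$. If $\ell u(\ell)\ge\frac1{12}$, this gives $\sqrt{S_\phi}\ge P/12$.

Suppose instead that $\ell u(\ell)<\frac1{12}$. For $\ell\le z\le\min(1,8\ell)$,

$$E(\ell)-E(z)\le u(\ell)^2p(\ell)(z^2-\ell^2)\le u(\ell)^2z^2E(\ell)\le\tfrac12E(\ell).$$

If $8\ell\le1$, this would give $\phi_1(\ell)\ge\frac12E(\ell)\ln8>E(\ell)$, which is false. So the range includes $z=1$, and $\sqrt{S_\phi}\ge E(1)\ge P/2$. In both cases (14) yields

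$$\sigma\ge\frac{a}{144\sqrt{1+\varepsilon^2}}.\tag{19}$$

*The static case.* Let $b=0$. Since $u>0$ is a zero mode of (4), every Lipschitz function $w$ satisfies

$$\int z\chi^2w^2\,dz\le\int z(fw'^2+w^2)\,dz.$$

Take $w=\min(1,\ln z/\ln y)$ with $y=y_0/2$. By (18), $a^2y^2\le C/|\ln y|$. For large $a$ this means

$$\varepsilon^2\ge c\,a^2\ln a\qquad(b=0).\tag{20}$$

### 4.3 Existence of rotating condensates

Fix $a>a_c$ and use $\nu=\xi(1)^2$ as a parameter. Let $\xi_H$ be the regular solution for $\xi$ with $\xi_H(1)=1$. The system is equivalent to

$$u=\mathcal L^{-1}\big[(a^2\chi_1^2-\nu\xi_H^2)u\big],\qquad b=2\sqrt\nu\int zu^2\xi_H\,dz.\tag{21}$$

The Volterra series show that $\chi_1$ and $\xi_H$ depend analytically on $u^2\in C[0,1]$, in the supremum norm with weight $(1+|\ln z|)^{-1}$. The operator $\mathcal L^{-1}$ maps functions of size $O((1+|\ln z|)^2)$ boundedly into $C^1[0,1]$. So the first equation in (21) is a compact fixed point problem in $C[0,1]$, defined for all real $\nu$.

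The lowest eigenvalue of $\mathcal A=\mathcal L-a^2\chi_0^2$ is simple, and it is negative by (7). Call it $-\nu_c$.

We use Rabinowitz's theorem [18]. Consider $u=sKu+H(s,u)$ in a Banach space. Here $K$ is compact and linear, and $H$ is compact, continuous and $o(\|u\|)$ locally uniformly in $s$. Let $1/s_0$ be an algebraically simple eigenvalue of $K$. Then, in the closure of the nontrivial solutions, the component through $(s_0,0)$ is unbounded or contains another point $(s_1,0)$. Our problem has this form with $K=(\mathcal A+k)^{-1}$ and $s=k-\nu$, for a large constant $k$.

On the component through $(\nu_c,0)$, nontrivial solutions have no zeros. Indeed, absence of zeros is an open condition. A nontrivial limit of such solutions again has no zeros, by uniqueness for the initial value problem. If solutions tend to a trivial one, then $u/\|u\|$ tends along a subsequence to an eigenfunction of $\mathcal A$. This eigenfunction has one sign exactly when $\nu=\nu_c$. The component therefore contains no other trivial solution, and it is unbounded.

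For $\nu\ge0$, however, the solutions are bounded. We have (17), and the inequalities $\xi^2\ge\nu$ and $\chi_1\le\chi_0$ give $\nu\le\nu_c$. So the component enters $\nu<0$.

We also need the boundary lemma for continua [19]. If a closed connected set meets a closed set $Z$ in a compact proper subset, then each component of the intersection reaches the boundary of $Z$. Apply it to $Z=\{\nu\ge0\}$ and replace $u$ by $|u|$. We obtain a compact connected set that joins $(\nu_c,0)$ to a static condensate and otherwise consists of condensates. Call any such set a *bridge*, and define

$$\Omega_-=\inf_{\text{bridges}}\ \max_{\text{bridge}}\Omega,\qquad \Omega_+=\max_{\text{all condensates}}\Omega.$$

Let $J_\pm$ be the corresponding angular momenta.

Every bridge contains a condensate with $\nu=\nu_c/2$. These condensates form a compact set on which $b>0$, so $\Omega_->0$.

Let $0<\Omega_0<\Omega_-$. On a bridge $\Omega$ is continuous, vanishes at both ends and exceeds $\Omega_0$ somewhere. If it equalled $\Omega_0$ at only one point, the part $\{\Omega\le\Omega_0\}$ would be connected. That part would be a bridge with maximum below $\Omega_-$, which is impossible.

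Finally, (21) and the bounds on $\nu$ and $\varepsilon$ give $b\le C(a)\varepsilon^2$, with $C(a)$ locally bounded. We have proved the following.

**Result 1.** *For $T\ge T_0$ there is no scalar profile at any $\Omega$. For every $T<T_0$,*

$$0<\Omega_-\le\Omega_+<\sqrt{1-T^2/T_0^2}.$$

*There is a condensate at $\Omega=0$, there are at least two for each $0<\Omega<\Omega_-$, and there is none for $\Omega>\Omega_+$. At fixed $\Omega>0$ the condensate cannot go to zero continuously at any positive temperature.*

## 5 Analytic solution at the ends of the phase boundary

### 5.1 Slow rotation near the static critical point

Let $\tau=1-T/T_0\to0^+$, so that $\nu\le\nu_c\to0$. By compactness and (12), all condensates tend to zero, and $u/\varepsilon\to u_c$.

Put $u=\varepsilon w$ with $w(0)=1$ in (21) and divide by $\varepsilon$. The eigenvalue $a_c^2$ is simple. The implicit function theorem therefore gives $w$ and $a^2$ as analytic functions of $(\nu,\varepsilon^2)$. Define

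$$R(z)=\int_z^1yu_c^2\chi_0^2\,dy,\qquad N_0=\int zu_c^2\,dz,\qquad N_1=R(0),\qquad N_2=4\int\frac{R^2\,dz}{z\ln^2z}.$$

To first order $\chi_1=\chi_0(1+\varepsilon^2v)$, where (5) and (6) give $z\ln^2z\;v'=-2R$ and $v(0)=0$. Hence $2\int zu_c^2\chi_0^2v\,dz=-N_2$. Projecting (4) on $u_c$, we find

$$N_1(a^2-a_c^2)=N_0\nu+a_c^2N_2\varepsilon^2+O\big((\nu+\varepsilon^2)^2\big).$$

At fixed $a$ the condensates thus form a single arc, parameterized by $\nu=\nu_cx^2$ with $0\le x<1$. By (21) and (9),

$$\begin{aligned}
\langle\mathcal O\rangle^2&=8\pi^2T_0^2\,\frac{N_1}{N_2}\,\tau(1-x^2)\,(1+O(\tau)),\\
\Omega&=\frac{2N_0^{1/2}(2N_1\tau)^{3/2}}{N_2}\,x(1-x^2)\,(1+O(\tau)).
\end{aligned}$$

The error factors are analytic in $x$, with derivatives of order $\tau$. So $\Omega$ has exactly one critical point, a maximum at $x^2=\frac13+O(\tau)$.

**Result 2.** *For small $\tau$,*

$$\Omega_-=\Omega_+=\omega_0\tau^{3/2}(1+O(\tau)),\qquad \omega_0=\frac{4N_0^{1/2}(2N_1)^{3/2}}{3\sqrt3\,N_2}.$$

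*There are exactly two condensates for $0<\Omega<\Omega_+$. At $\Omega_+$ they merge, and $\langle\mathcal O\rangle^2$ is then $\frac23+O(\tau)$ times its static value. The highest temperature with a condensate is*

$$T_c(\Omega)=T_0\left[1-(\Omega/\omega_0)^{2/3}+O(\Omega^{4/3})\right].\tag{22}$$

The numbers $3/2$ and $2/3$ are those of Ginzburg-Landau depairing, seen numerically in [10]. By (22), the critical temperature has no expansion in integer powers of $J$.

### 5.2 Equation of state at low temperature

Let $a$ be large, and put

$$\lambda=\ln a,\qquad \delta=\frac{\sigma^2}{\varepsilon^2},\qquad \theta=\Big(\delta+\frac1\lambda\Big)\ln\lambda.$$

We show that every condensate with $\delta\le\lambda^{-1/2}$ obeys

$$\sigma^2=\left(\frac{a^2}{\varepsilon^2}+\frac{4\varepsilon^2}{\ln\varepsilon}\right)(1+O(\theta)).\tag{23}$$

The method is to evaluate the three terms of the sum rule.

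By (19) and (17), $c\sqrt a\le\varepsilon\le Ca\sqrt\lambda$, so $\ln\varepsilon\asymp\lambda$. Set $z_0=1/(\varepsilon\lambda)$ and $z_1=\lambda^2/\varepsilon$. From (13) and (16),

$$\varepsilon-u(z_0)\le C\varepsilon\delta,\qquad u(z_0)-u(z_1)\le\frac\varepsilon2\sqrt{3\delta\ln\lambda}.$$

Thus $u=\varepsilon(1+o(1))$ on $[0,z_1]$.

*Gauge field.* Use the variable $x=z$ for $w=\phi_1$, and $x=z/\sqrt f$ for $w=\xi_1$. In both cases

$$(xw_x)_x=xUw,\qquad w_x\le0,\qquad -xw_x\to1\quad(x\to0),$$

with $U=2u^2/f$ and $U=2u^2f^2$ respectively. Let $X$ be the value of $x$ at $z_1$, and let $\kappa_\pm^2$ be the supremum and infimum of $U$ on $(0,X]$. Then

$$K_0(\kappa_+x)-K_0(\kappa_+X)\le w\le K_0(\kappa_-x)+\frac{K_1(\kappa_-X)}{I_1(\kappa_-X)}I_0(\kappa_-x).\tag{24}$$

To see this, note that the left side is a subsolution vanishing at $X$. The right side is a supersolution with zero derivative at $X$. Both have the same logarithmic singularity as $w$, so the maximum principle applies to the differences.

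Since $\kappa_\pm X=\sqrt2\lambda^2(1+o(1))$, the terms added to $K_0$ in (24) are $O(e^{-\lambda^2})$. By monotonicity, $p$, $\chi_1$ and $\xi_1$ are $O(e^{-\lambda^2})$ on $[z_1,1]$, and so is $E(1)=2p(1)$. This is smaller than any power of $1/a$.

It follows that $\int z\chi_1^2\,dz\le C/\varepsilon^2$. Then (13) gives $\Pi\le C\varepsilon\delta$ everywhere. Integrating from $z_0$ to $z_1$ improves the first estimate to

$$u=\varepsilon(1+O(\theta))\ \text{ on }[0,z_1],\qquad \kappa_\pm=\sqrt2\,\varepsilon\,(1+O(\theta)).$$

Insert (24) into $S_\phi$ and into the second form of $S_\xi$. On $[0,z_1]$ we have $(z^4u^2)'=4z^3\varepsilon^2(1+O(\theta))$. The region $z>z_1$ is negligible, because the total variation of $z^4u^2$ is at most $2\varepsilon^2$. With $\int_0^\infty x^3K_0^2\,dx=\frac13$ we get

$$S_\phi=\frac{1+O(\theta)}{3\varepsilon^2},\qquad S_\xi=\frac{2+O(\theta)}{3\varepsilon^2}.\tag{25}$$

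*Scalar field.* On $(0,z_0)$ we have $\Pi\le C\varepsilon\sigma^2z^2\ln^2z$, and on $(z_0,z_1)$ we have $\Pi\le C\varepsilon\delta$. Hence

$$\int_0^{z_1}zu'^2\,dz\le C\varepsilon^2\delta^2\ln\lambda=O(\theta\sigma^2).$$

On $[z_1,1]$ the potential satisfies $\frac12\le-q\le2$, and

$$\Pi(z)=\int_z^1y|q|u\,dy,\qquad u(z)=u(1)+\int_z^1\frac{\Pi\,dy}{yf}.$$

Comparison with the same Volterra system at $|q|=2$ gives $u\le Cu(1)(1+|\ln z|)$. Consequently $\Pi\asymp u(1)f$, and

$$\Pi(z_1)-\Pi(z)=O\big(u(1)z^2(1+|\ln z|)\big).$$

Writing $\Pi_1=\Pi(z_1)$, we have $\Pi/f=\Pi_1(1+O(z))$ on $[z_1,1]$. Therefore

$$u(z_1)=\Pi_1\big(|\ln z_1|+O(1)\big),\qquad 2u(1)^2+4\int_{z_1}^1zu'^2\,dz=4\Pi_1^2\big(|\ln z_1|+O(1)\big).$$

Eliminate $\Pi_1$ and use $|\ln z_1|=\ln\varepsilon-2\ln\lambda$. This gives

$$S_u=\frac{4\varepsilon^2}{\ln\varepsilon}(1+O(\theta))+O(\theta\sigma^2).\tag{26}$$

Substitute (25) and (26) into (14). We have $a^2+2b^2=3a^2-2\sigma^2$ and $\sigma^2/\varepsilon^2=O(\theta\sigma^2)$, so (23) follows.

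### 5.3 Critical angular momentum

Put

$$\eta=\frac{\ln\lambda}{\lambda},\qquad \varepsilon_*^4=\frac{a^2\lambda}{8},\qquad \sigma_*^4=\frac{32a^2}{\lambda}.$$

By (9) and (2),

$$J/J_*=\Omega\,(\sigma_*/\sigma)^4.\tag{27}$$

Fix any $0<c_0<1$. Constants may now depend on $c_0$.

*All rapidly rotating condensates.* Suppose $J\ge c_0J_*$. Then $\sigma^2\le Ca/\sqrt\lambda$, and $\Omega=1-O(1/a)$. The bounds (19) and (17) give $\varepsilon^2\asymp a\sqrt\lambda$. Hence $\delta\le C/\lambda$ and $\ln\varepsilon=\frac\lambda2(1+O(\eta))$. So (23) applies and reads

$$\sigma^2=\left(\frac{a^2}{\varepsilon^2}+\frac{8\varepsilon^2}{\lambda}\right)(1+O(\eta)).$$

The first factor has its minimum $\sigma_*^2$ at $\varepsilon=\varepsilon_*$. By (27), $J_+\le J_*(1+C\eta)$.

*Existence.* Take any bridge. On it $\delta$ is continuous, and infinite at the end $u=0$. At the static end, (20) gives $\delta\le C/\lambda$ and $\varepsilon>\varepsilon_*$.

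Let $\mathcal K$ be the component of $\{\delta\le\lambda^{-1/2}\}$ that contains the static end. By the boundary lemma it contains a point with $\delta=\lambda^{-1/2}$. Throughout $\mathcal K$, (23) gives

$$\delta=\left(\frac{a^2}{\varepsilon^4}+\frac4{\ln\varepsilon}\right)(1+o(1)).\tag{28}$$

At that point, therefore, $\varepsilon^4=a^2\sqrt\lambda\,(1+o(1))<\varepsilon_*^4$ and $J/J_*=O(\lambda^{-1/2})$.

So $\mathcal K$ meets the level $\varepsilon=\varepsilon_*$. On this level (28) gives $\delta\le C/\lambda$, and (23) gives $J=J_*(1+O(\eta))$. The bridge was arbitrary, so $J_-\ge J_*(1-C\eta)$.

Apply the boundary lemma twice more, inside $\mathcal K$. We get a connected set $\mathcal K_+\subset\{\varepsilon\ge\varepsilon_*\}$ joining the static end to the level $\varepsilon_*$. We also get a connected set $\mathcal K_-\subset\{\varepsilon\le\varepsilon_*\}$ joining the point with $\delta=\lambda^{-1/2}$ to that level. Thus $J$ takes every value in $[0,(1-C\eta)J_*]$ on $\mathcal K_+$, and every value in $[c_0J_*,(1-C\eta)J_*]$ on $\mathcal K_-$.

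*The condensate.* By (28), $\delta\asymp1/\lambda$ on $\mathcal K_+$, for all static condensates, and for all condensates with $J\ge c_0J_*$. In these cases $\ln\varepsilon=\Lambda(1+O(\eta))$, where $\Lambda=\ln\sigma\ge\frac\lambda2(1-C\eta)$. Dividing (23) by $\sigma^2$ and using (9),

$$\frac{r_+^2}{\langle\mathcal O\rangle^2}+\frac{4\langle\mathcal O\rangle^2}{\mu^2\Lambda}=1+O(\eta).\tag{29}$$

This is a quadratic equation for $\langle\mathcal O\rangle^2$. Up to a factor $1+O(\eta)$, the second term is the larger one when $\varepsilon\ge\varepsilon_*$, and the smaller one when $\varepsilon\le\varepsilon_*$. For $J\le(1-C\eta)J_*$ with $C$ large, the two roots differ by a relative amount of order at least $\sqrt\eta$. So $\mathcal K_+$ carries the larger root and $\mathcal K_-$ the smaller one.

**Result 3.** *Fix $0<c_0<1$, let $\mu/T$ be sufficiently large, and put $\eta=\ln\ln(\mu/2\pi T)/\ln(\mu/2\pi T)$. Then*

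$$J_\pm=\frac{\mu^2}{16}\ln\frac{\mu}{2\pi T}\,(1+O(\eta)),\qquad 1-\Omega_\pm^2=\frac{8\sqrt2\,\pi T}{\mu\sqrt{\ln(\mu/2\pi T)}}\,(1+O(\eta)).\tag{30}$$

*For every $0\le J\le(1-C\eta)J_*$ there is a condensate obeying, with the plus sign,*

$$\langle\mathcal O\rangle^2=\frac{\mu^2\Lambda}{8}\left[1\pm\sqrt{1-\frac{16r_+^2}{\mu^2\Lambda}+O(\eta)}\right],\qquad \Lambda=\ln\frac{\mu\sqrt{1-\Omega^2}}{2\pi T}.\tag{31}$$

*For $c_0J_*\le J\le(1-C\eta)J_*$ there is also one with the minus sign. Every static condensate obeys (31) with the plus sign. Every condensate with $J\ge c_0J_*$ obeys (31) with one of the signs, and in this range*

$$\langle\mathcal O\rangle^2=J_*\left[1\pm\sqrt{1-J/J_*+O(\eta)}\right].$$

At $J=0$, (31) gives $\langle\mathcal O\rangle^2\simeq\frac14\mu^2\ln(\mu/T)$. This is a logarithmic law of the type found in [12], and for it we claim only the proof.

If instead $T\to0$ at any fixed $J>0$, then $\Lambda\simeq\frac12\ln(\mu/T)$. The upper branch has $\langle\mathcal O\rangle^2\simeq\frac18\mu^2\ln(\mu/T)$, which is half the static value. So the ratio of $\langle\mathcal O\rangle^2$ to its static value has different limits according to whether $J\to0$ or $T\to0$ is taken first.

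## 6 Summary and concluding remarks

We have studied the rotating 2D holographic superconductor of [5], [9] with the full gauge field and at arbitrary angular momentum. The bound (12) holds for all boundary sources and winding numbers. It shows that the rise of the critical temperature reported in [5] does not occur in the full equations.

For a purely electric source, a condensate exists at every $T<T_0$ if the rotation is slow enough. Near $T_0$ the phase boundary follows the non-analytic law (22). At low temperature it lies close to extremality, at the position (30), and the condensate is given by (31). Read in the static frame, (30) is the low temperature depairing current of the model in the dictionary of [10]: the ratio of critical current to charge density equals $\Omega_\pm$.

Some questions remain open. We proved $\Omega_-=\Omega_+$ near $T_0$, and the asymptotic agreement (30) at low temperature, but not equality at all temperatures. Away from $T_0$ we did not count the condensates exactly. Solutions with nodes are constrained only by (12) and (14).

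The phase boundary found here is the limit of existence of stationary, axisymmetric, nodeless solutions. Their dynamical stability has not been examined. The probe limit is also taken before $T\to0$, and backreaction should eventually modify the logarithmic growth of $J_*$. An extension of the sum rule (14) to the Einstein equations would be a natural way to study this.
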